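\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Run-Proof Banking under Sequential Service}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A bank pays depositors one at a time without knowing how many of them will need cash. Its efficient contract can admit a self-fulfilling run. We show that, in finite Diamond--Dybvig economies with commitment, such runs can always be prevented. Every strictly incentive-compatible contract with positive payments is the unique outcome of iterated strict dominance in a finite mechanism. This holds for arbitrary preferences, correlation, and information about the queue, and also when liquidity needs arrive over time. If there are two dates and withdrawals are confidential, a contract with binding incentive constraints can be made the unique equilibrium outcome as well, although no finite mechanism achieves this when utility is bounded below. For the Peck--Shell model, this replaces approximate implementation under parameter restrictions with exact implementation of any positive optimal contract. Our mechanisms offer a menu of alarms of increasing strength and make it profitable to step down from the strongest alarm in use.
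\end{abstract}

\newpage

\section{Introduction}

Banks insure depositors against liquidity needs by paying early withdrawers more than the liquidation value of their deposits. \citet{dd1983} observe that this insurance can make it rational to withdraw merely because others do. They also provide a remedy. If the bank knows how many depositors need cash, it can commit to stop paying once that many have withdrawn.

However, the remedy fails when total liquidity demand is uncertain and depositors must be served as they arrive \citep{wallace1988}. A long line may then reflect real needs, so an efficient bank keeps paying. \citet{ps2003} and \citet{ek2009} show that the optimal contract can admit a run. If needs arrive over time, the prospect of suspension can itself lead depositors to withdraw in advance \citep{engineer1989}. Are runs a consequence of the environment, or only of offering depositors the two options to withdraw and to wait? \citet{ans2017} pose this question and give a partial answer. In a two-date economy, and under a restriction on parameters, a third option uniquely implements an allocation close to the optimum.

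This paper answers the question for finite economies in which the bank can commit. We remove the parameter restriction, the restrictions on what depositors observe, and the restriction to two dates. We also show that approximation is unnecessary in the environments of Peck and Shell and of \citet{gl2003}.

In our model, depositors visit the bank in a random sequence, possibly several times each. A visitor privately learns whether he needs cash at once. He may also learn anything about the queue, earlier withdrawals, the needs of others, or the return on the bank's assets. The bank must pay him before it hears from later visitors, and it has no outside funds on or off the equilibrium path. We call a mechanism run-proof if every equilibrium produces the desired payments, including equilibria that are mixed, asymmetric, or driven by private sunspots.

We begin with a limit on what mechanisms can do. Proposition \ref{prop-necessary} shows that, with two dates and utility bounded below, a finite mechanism can be run-proof only if every incentive constraint is slack. The optimum in Peck and Shell's leading example has a binding constraint, so this limit concerns the case of most interest.

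Our first main result, Theorem \ref{thm-strict}, shows that slack incentive constraints are all that a finite mechanism needs. It makes any such contract with positive payments the unique outcome of iterated strict dominance. Our second, Theorem \ref{thm-exact}, covers binding constraints in two-date economies where depositors do not observe withdrawals. Once a message may include one real number, a positive contract has a run-proof mechanism if and only if it is incentive compatible.

The constructions proceed in small steps. A depositor who fears a run is first offered an alarm, which reserves his withdrawal without paying it out. This replaces the run on cash, but it may create a run on alarms. The bank therefore offers a ladder of alarms, each taking effect with slightly lower probability than the one above. Stepping down one rung changes the reservations only with small probability, so a small fine is enough to break any tie at the highest rung in use. A depositor who is alone at that rung faces, at the margin, the same choice as if everyone were truthful. If his incentive constraint is slack, he steps down. If it binds, other depositors profit from a small bet that he will make a reservation. Their bets make the reservation costly, and again he steps down. In equilibrium no alarm, fine, or bet is used.

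It follows that efficient insurance and stability are not in conflict in these economies. Every incentive-compatible contract can be approached without runs (Corollary \ref{cor-approx}), and in the standard specifications the optimum is attained (Corollary \ref{cor-optimum}). An extension shows why exactness calls for confidentiality: with public withdrawals, a binding constraint can defeat every mechanism. Throughout, the bank commits to its rules, including a secret lottery, and receives messages in private. We make no claim about economies without these features.

\emph{Outline.} Section \ref{sec-model} describes the economy, and Section \ref{sec-prelim} derives necessary conditions. Section \ref{sec-example} works through an example with two depositors. Section \ref{sec-main} gives the mechanisms, their implications, and the steps of the argument. Section \ref{sec-ext} varies what the parties observe. The appendices contain the proofs.

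\paragraph{Literature Review}

We contribute to the mechanism design approach to bank runs. \citet{gl2003} prove that the direct mechanism has no run when types are independent and depositors know their places in line; see also \citet{anw2007}. Runs return when places are unknown \citep{ps2003}, when types are correlated \citep{ek2009}, or when only withdrawals are observed \citep{ek2016}. \citet{cm2016} restore uniqueness in the Green--Lin model with correlated types by enlarging the message space, provided that preferences have a separating property. \citet{huang2024} studies public withdrawals and shows that truth-telling is the unique forward induction equilibrium of a strictly incentive-compatible contract, although a perfect Bayesian run can survive. Theorem \ref{thm-strict} covers all these information structures with one mechanism, and it needs no refinement of beliefs.

The closest paper is \citet{ans2017}. The idea of a message that triggers suspension, and that pays its sender slightly more than a withdrawal at the final date, is theirs. We use it for the top rung of our first mechanism. The difficulty is to eliminate that message in turn, which is where their parameter restriction enters and where we use the ladder. To our knowledge, exact unique implementation of general contracts with binding constraints is new.

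Other recent work removes runs under different assumptions. \citet{ggm2024} obtain a unique efficient outcome in a framework with limited commitment to future mechanisms. \citet{pw2024} let depositors take unliquidated assets, and show that this improves on suspension under limited commitment, repeated interaction, or return risk. Our bank has commitment but pays only cash. The preemptive motive that we accommodate is studied by \citet{engineer1989} and \citet{cmmp2014}.

Our techniques draw on implementation theory. Dividing an outcome into many low-probability pieces, so that a small fine outweighs any one piece, is due to \citet{am1992}. Menus whose undesired options are eliminated one after another appear in \citet{segal2003}. \citet{gl2025} use menus of probabilities in which undesired equilibria are broken by a deviation to a nearby option. Our bets are quadratic scoring rules that play the role of the test allocations in Bayesian implementation \citep{jackson1991}. What is specific to banking is that an early withdrawer cannot be fined on the basis of later messages, and that every reward must come out of the deposits. Finally, Proposition \ref{prop-necessary} uses the dual reduction argument of \citet{myerson1997}, and it parallels the result that a unique correlated equilibrium is quasi-strict \citep{viossat2008}.

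\section{Model}\label{sec-model}

A bank holds resources $Y>0$ on behalf of $N\geq2$ depositors. Nature draws a path in a finite rooted tree. We identify a path with its terminal node $z$, which has probability $\pi(z)>0$ and represents \emph{maturity}. Each node strictly between the root and a terminal node is a \emph{visit} by one depositor. Some visits are \emph{urgent}, and a depositor makes no further visit after an urgent one.

\paragraph{Technology and payoffs} A unit of resources can be paid out at a visit or kept until maturity, when it yields $R(z)>1$. Nonnegative payments along $z$ are \emph{feasible} if
\begin{equation}\label{eq-feasible}
R(z)\cdot(\text{total paid at visits})+(\text{total paid at maturity})\leq R(z)Y.
\end{equation}
Depositors can store cash. A depositor who has an urgent visit consumes everything he has received up to and including that visit, and later payments are worthless to him. Otherwise he is \emph{patient} on the path and consumes all his receipts at maturity. Depositor $i$ maximizes the expectation of $u_i(c,z)$, which is continuous and strictly increasing in consumption $c>0$. Its value at $c=0$ is the limit, which may be $-\infty$.

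\begin{assumption}\label{ass-patient}
If a depositor has visited at or before node $n$, and none of these visits was urgent, then he is patient on some path through $n$.
\end{assumption}

This support condition is automatic when each depositor visits only once.

\paragraph{Information} At each node the bank observes a \emph{label}. The label of a visit includes the visitor's identity, and the label of $z$ includes $R(z)$. A visitor at $n$ observes a signal that is a function of $(n,h)$, where $h$ is the set of earlier visits at which a withdrawal was made. The signal tells him whether the visit is urgent and is otherwise arbitrary. He remembers his earlier signals.

\paragraph{Contracts} Under a \emph{contract}, each depositor withdraws at most once. He receives $x(n,h)$ if he withdraws at $n$ after history $h$. If he never withdraws, he receives $y_i(z,h)$, where $h$ is the complete history. Payments depend only on the sequence of labels and withdrawal decisions so far, and they are feasible for every path and history. The contract is \emph{positive} if all these payments are strictly positive.

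Behavior is \emph{truthful} if withdrawals occur exactly at urgent visits. Let $c_i^*(z)$ be $i$'s consumption under truthful behavior. Let $x^*(n)$ be the payment for withdrawing at $n$ when earlier behavior was truthful. We group $i$'s visits into \emph{truthful information sets} according to the sequence of signals that he has received, up to and including the visit, under truthful behavior. For a nonurgent set $I$, the gain from waiting is
\begin{equation}\label{eq-slack}
\Delta(I):=\sum_{n\in I}\ \sum_{z\text{ through }n}\pi(z)\left[u_i(c_i^*(z),z)-u_i(x^*(n),z)\right].
\end{equation}
A contract is \emph{incentive compatible} if all $u_i(c_i^*(z),z)$ are finite and $\Delta(I)\geq0$ for every nonurgent $I$. It is \emph{strictly} incentive compatible if these inequalities are strict. A \emph{constrained-efficient} contract maximizes a welfare function over incentive-compatible contracts.

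\paragraph{Mechanisms and equilibria} A \emph{mechanism} begins by secretly drawing the outcome of a finite lottery. At each visit, it may make an announcement to the visitor; it then receives a private message and makes a payment. A positive payment counts as a withdrawal. The mechanism also makes payments at maturity. Each announcement and payment is a measurable function of the lottery and of the labels and messages so far. This is the sequential service constraint. Payments must satisfy (\ref{eq-feasible}) for all messages and lottery outcomes. The mechanism is \emph{finite} if its message sets are finite.

A strategy maps what a depositor has observed into a message. Before play, each depositor privately observes a \emph{sunspot}. Sunspots may be correlated with each other in any way, but they are independent of the path and the bank's lottery. An \emph{equilibrium} consists of a distribution of sunspots and a choice of strategy as a function of one's sunspot, such that nobody gains from another such choice. Equilibria are thus the correlated equilibria of the strategic form. They include all pure and mixed Bayesian Nash equilibria.

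\paragraph{Run-proofness} A strategy profile or equilibrium \emph{delivers} a contract if, with probability one, the bank pays $x^*(n)$ at every urgent visit $n$, pays $c_i^*(z)$ at maturity to every patient depositor $i$, and pays nothing else.

\begin{definition}
A mechanism is \emph{run-proof} for a contract if it has an equilibrium and every equilibrium delivers the contract.
\end{definition}

For finite mechanisms we also use \emph{iterated strict dominance}. Each round deletes every strategy to which some other strategy is strictly preferred against all surviving profiles of the opponents.

\subsection{Applications}

\paragraph{Example 1} In a \emph{two-date economy}, each depositor visits exactly once, and he is \emph{impatient} if that visit is urgent. A path consists of an order of arrival and a profile of types, and every such pair has positive probability. The bank sees only the identities of visitors, and $R$ is constant. Utility is $u(c)$ for an impatient depositor and $v(c)$ for a patient one, where $v$ is concave. Depositor $i$ observes his type and a signal $t_i$, which is a function of the order of arrival up to and including himself and of who has withdrawn.

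Withdrawals are \emph{confidential} if $t_i$ does not depend on who has withdrawn, as in \citet{gl2003} and \citet{ek2009}. The queue is \emph{blind} if $t_i$ is constant, as in \citet{ps2003} and \citet{ans2017}. Withdrawals are \emph{public} if $t_i$ reveals the order so far and who has withdrawn.

\paragraph{Example 2} There are several dates before maturity. At each date, the remaining depositors visit in random order and learn whether they need cash. A depositor who does not need cash today may withdraw because he fears that the bank will be depleted or closed tomorrow. This is a finite version of the problem in \citet{engineer1989}.

\paragraph{Example 3} The return $R(z)$ is random, and some depositors receive news about it or about the needs of others. Later visitors may see earlier withdrawals and draw inferences from them. The news is part of the signal, and the incentive constraints (\ref{eq-slack}) condition on it.

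\section{Preliminary Analysis}\label{sec-prelim}

We first ask which contracts could possibly have a run-proof mechanism.

\begin{proposition}\label{prop-necessary}
Consider a positive contract in a two-date economy.
\begin{enumerate}[label=(\roman*),nolistsep]
\item If some equilibrium of some mechanism delivers the contract, then it is incentive compatible.
\item If $u(0)$ and $v(0)$ are finite and some finite mechanism is run-proof for the contract, then it is strictly incentive compatible.
\end{enumerate}
\end{proposition}

Part (i) is the usual observation that a patient depositor can imitate an impatient one. Part (ii) requires more than noting his indifference when the constraint binds. If he starts to imitate, others may change their messages, and the mechanism may use their messages to punish him. The proposition says that, with finitely many messages, no such scheme removes every unwanted equilibrium.

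\section{A Two-Depositor Example}\label{sec-example}

Consider a blind queue with $N=2$, $Y=12$, $R=2$, and $v(c)=c$. Both orders are equally likely, and each depositor is independently impatient with probability $1/2$. The first to withdraw receives $10$ and the second receives $2$. A depositor who waits receives $4$ if the other withdraws and $12$ otherwise.

For a patient depositor, the advantage of waiting is $12-10=2$ if the other waits, and $4-6=-2$ if the other withdraws. If the other's patient type withdraws with probability $r$, the expected advantage is $-2r$. Hence the incentive constraint binds and a run is a strict equilibrium. Indeed, waiting is weakly dominated once impatient types are known to withdraw.

\paragraph{A ladder of alarms} Let a depositor who does not withdraw name a level $k\in\{0,\dots,K\}$. The bank draws one threshold $\tau$ uniformly from $\{1,\dots,K\}$. If $k\geq\tau$, it \emph{books} him as a withdrawal but holds the money until maturity. For a patient depositor, level $K$ is as good as withdrawing.

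Suppose that a patient depositor uses level $k\geq1$ and that the other's patient type uses no higher level. Stepping down to $k-1$ matters only when $\tau=k$. It costs $2/K$ if the other also uses $k$, and nothing if the other uses a lower level. Now impose a small fine $\varphi$ on the second in line whenever the first has raised an alarm and the second withdraws or names a level at least as high. Against level $k$, stepping down avoids the fine with probability $1/4$. If $K>8/\varphi$, the two depositors cannot share the highest level.

\paragraph{Stakes} Two possibilities remain. One depositor may be alone at a positive level, where he is indifferent. Or both may withdraw in cash, so that no alarm is heard. To remove these, let a depositor attach a stake $s\in[0,1]$ to his level. He pays $\varphi(s/4+s^2)$. If he is first in line and the other withdraws or is booked, he collects $\varphi s$ out of the other's payment.

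Against a patient type at level $k$, the stake earns $\varphi\left(sk/(4K)-s^2\right)$ in expectation. The best stake is $k/(8K)$, which is positive exactly when the other is not truthful. A depositor who expects a run therefore prefers level $K$ with a stake to a cash withdrawal. A depositor who is alone at the highest level faces a positive stake, so he strictly prefers to step down. Only truthful behavior with zero stakes remains.

\section{Run-Proof Mechanisms}\label{sec-main}

We now return to the general model. Section \ref{sec-results} states the results together with the mechanisms, Section \ref{sec-implications} draws welfare conclusions, and Section \ref{sec-sketch} divides the proofs into steps.

\subsection{Main Results}\label{sec-results}

Fix a positive contract, and let $c_{\min}$ and $c_{\max}$ be its smallest and largest payments.

\paragraph{The alarm mechanism} The parameters are a number of levels $K$, small amounts $b,\delta>0$, and a small probability $\eta>0$. The bank draws $\tau$ uniformly from $\{1,\dots,K\}$. Independently, it makes each visit in the sequence \emph{live} with probability $1-\eta$ and \emph{dead} otherwise. The bank starts out \emph{open}.
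\begin{enumerate}[label=(A\arabic*)]
\item While the bank is open, a visitor who has not withdrawn sends either $W$ or a level $k\in\{0,\dots,K\}$. Message $W$ is a withdrawal and is paid $x(n,h)$. A level $k\geq1$ is an \emph{alarm}. It \emph{fires} if the visit is live and $k\geq\tau$.
\item When an alarm fires, at $(n,h)$ say, the bank \emph{suspends} the contract and announces this at all later visits. The sender may collect $x(n,h)$ at any later visit, or else $x(n,h)+b$ at maturity. Every other depositor who has not withdrawn may collect $\delta$ at any later visit, or else at maturity.
\item If the bank is open at maturity, each remaining depositor receives $y_i(z,h)$. A fine $b$ is deducted if he has raised an alarm and nobody has named a level above his highest.
\end{enumerate}

\begin{theorem}\label{thm-strict}
For every economy and every positive, strictly incentive-compatible contract, the parameters of the alarm mechanism can be chosen so that every strategy profile surviving iterated strict dominance delivers the contract. This finite mechanism is run-proof.
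\end{theorem}

With Proposition \ref{prop-necessary}, this gives a characterization. In a two-date economy with finite $u(0)$ and $v(0)$, a positive contract has a finite run-proof mechanism if and only if it is strictly incentive compatible.

\paragraph{The staking mechanism} Consider next a two-date economy with confidential withdrawals, in which $N\geq3$ or the queue is blind. Let $\chi=0$ if the queue is blind and $\chi=1$ otherwise. Write $(1),(2),\dots$ for the depositors in order of arrival. Each depositor \emph{watches} everyone behind him. If $\chi=1$, then $(2)$ also watches $(1)$.

The parameters are $K$ and $\varphi,\gamma>0$. The bank draws $\tau$ uniformly from $\{1,\dots,K\}$ and makes no announcements. Each depositor sends either $W$ or a pair $(k,s)\in\{0,\dots,K\}\times[0,1]$. A pair with $k\geq1$ is an alarm. Message $W$ is assigned level $K$ and stake $0$, but it is not an alarm. Let $a_i=1$ if $i$'s level is at least $\tau$, and $a_i=0$ otherwise. Let $c_i(a)$ be the contract's payment to $i$, in the realized order, when the depositors with $a_j=1$ withdraw. Define the following quantities.
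\begin{itemize}[nolistsep]
\item $F_i=1$ if an alarm was raised ahead of $i$ and his level is at least that of every such alarm; otherwise $F_i=0$.
\item $S_i$ is the sum of the stakes ahead of $i$.
\item $Z_i$ is the sum of $a_j$ over the depositors whom $i$ watches.
\item $\overline Z_i$ is the expected number of impatient depositors whom $i$ watches, conditional on $t_i$ and on $i$ being patient. The bank can compute it from the order of arrival.
\end{itemize}
Depositor $i$ receives the amount $\widetilde c_i$ defined by
\begin{equation}\label{eq-payment}
\begin{aligned}
v(\widetilde c_i)={}&v(c_i(a))-\varphi F_i-\varphi a_iS_i+\gamma\left[s_i(Z_i-\overline Z_i)-s_i^2\right]\\
&+\chi s_{(2)}\left[\gamma(1-a_i)\one\{i=(1)\}-\varphi\one\{i=(3)\}\right].
\end{aligned}
\end{equation}
He is paid at his visit if he sends $W$, and at maturity otherwise. The first line generalizes the example. The second handles a depositor who knows that he is first and so cannot be charged for anyone's stake. He is instead rewarded when he is not booked, at the expense of the third in line.

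\begin{theorem}\label{thm-exact}
Consider a two-date economy with confidential withdrawals, in which $N\geq3$ or the queue is blind. A positive contract has a run-proof mechanism if and only if it is incentive compatible. In that case, the staking mechanism with suitable parameters is run-proof.
\end{theorem}

The staking mechanism has compact message sets and continuous payments. Best replies exist against all beliefs, so uniqueness does not rest on integer games or similar devices.

\subsection{Implications}\label{sec-implications}

\paragraph{The Welfare Cost of Stability} Theorem \ref{thm-strict} requires positive payments and slack constraints. Both can be obtained at arbitrarily small cost by mixing a contract with autarky.

\begin{corollary}\label{cor-approx}
For every economy, every incentive-compatible contract, and every $\varepsilon>0$, there is a finite mechanism that has an equilibrium and has the following property. In every equilibrium, withdrawals are truthful and each depositor's expected utility is within $\varepsilon$ of his truthful expected utility under the contract.
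\end{corollary}

The welfare that the bank can guarantee across all equilibria therefore comes arbitrarily close to constrained-efficient welfare. For blind two-date economies, this is the conclusion of \citet{ans2017} with no restriction on parameters. It holds equally in Examples 2 and 3.

\paragraph{Attaining the Optimum} In the usual specifications no approximation is needed.

\begin{corollary}\label{cor-optimum}
In the economies of Theorem \ref{thm-exact}, suppose that $u(0)=v(0)=-\infty$, as with constant relative risk aversion of at least one. Then every constrained-efficient contract has a run-proof mechanism.
\end{corollary}

\citet{ps2003} show that a bank restricted to direct mechanisms may choose to tolerate an unlikely run, because preventing it would distort insurance. With the staking mechanism, the bank faces no such choice.

\subsection{Sketch of Proof}\label{sec-sketch}

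Both proofs have three steps.

\emph{Step 1} - We check that all bonuses and winnings can be financed out of the deposits, whatever messages are sent.

\emph{Step 2} - We show that a depositor who fears a run prefers an alarm to a cash withdrawal.

\emph{Step 3} - We take the highest level in use and show that, if it is positive, stepping down is profitable.

\subsubsection{Feasibility}

In the alarm mechanism, the bonus is financed by the return on a reserved withdrawal. In the staking mechanism, winnings are financed by charges on depositors further back in line. Appendix \ref{app-parameters} specifies the parameters, which we hold fixed from now on.

\begin{lemma}\label{lem-feasible}
Both mechanisms satisfy sequential service and are feasible for all messages and lottery outcomes.
\end{lemma}

\subsubsection{Replacing Withdrawals with Alarms}

In the alarm mechanism, level $K$ fires with probability $1-\eta$ whatever has happened before. When it fires, it gives a nonurgent visitor his withdrawal and a chance of the bonus. Let $T$ be the largest number of visits on a path.

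\begin{lemma}\label{lem-withdraw}
In the alarm mechanism, every strategy that survives $T$ rounds of deletion sends $W$ at a truthful information set, while the bank is open, if and only if the set is urgent.
\end{lemma}

With a binding constraint, the bank cannot offer such a bonus, since depositors would claim it even when everyone else is truthful. The stake is a substitute that has value only when a run is possible. Fix an equilibrium of the staking mechanism. Let the random variable $k_j$ equal $j$'s level if he is patient and $0$ if he is impatient.

\begin{lemma}\label{lem-stake}
In every equilibrium of the staking mechanism, the following hold almost surely.
\begin{enumerate}[label=(\roman*),nolistsep]
\item Every impatient depositor sends $W$.
\item A patient depositor who watches some $j$ with $k_j\geq1$ has a positive stake, and so does not send $W$.
\end{enumerate}
Moreover, if all $k_j$ are almost surely zero, then so are all stakes.
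\end{lemma}

\subsubsection{Descending the Ladder}

\begin{lemma}\label{lem-ladder}
Consider the alarm mechanism after at least $T$ rounds of deletion, and let $k\geq1$. Suppose that no surviving strategy names a level above $k$ at a truthful information set while the bank is open. Then the next round deletes every strategy that names $k$ at such a set.
\end{lemma}

The proof separates two cases. If nobody else names $k$ while the depositor has money at risk, strict incentive compatibility makes stepping down profitable. Otherwise, stepping down avoids the fine with a probability that does not depend on $K$, while its cost is of order $1/K$.

In the staking mechanism, a fine can respond only to earlier alarms, because it must treat $W$ and level $K$ alike. An early depositor who fears later alarms may therefore lose by stepping down. We add up the gains from stepping down across all depositors. Whenever two of them share the highest level, the later one saves a fine that exceeds everyone's losses. The sum is then nonnegative, and the stakes of Lemma \ref{lem-stake} make it positive.

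\section{Extensions}\label{sec-ext}

\subsection{Public Withdrawals}

Theorem \ref{thm-strict} allows withdrawals to be public, but Theorem \ref{thm-exact} does not. The difference is unavoidable.

\begin{proposition}\label{prop-public}
Consider a two-date economy with public withdrawals, in which types are independent of each other and of the order. Suppose that a positive contract has $\Delta(I)=0$, where $I$ is the information set at which some depositor is patient and first in line. Then no mechanism, finite or not, is run-proof for the contract.
\end{proposition}

Once everyone has seen the first withdrawal, there is nothing left to bet on, and nobody's payoff depends on why it was made. Corollary \ref{cor-approx} is then the best available conclusion for such a contract.

\subsection{Observed Amounts and Unobserved Waiting}

Depositors may see how much others were paid, as well as who was paid. Theorem \ref{thm-strict} is unaffected. While the bank is open, the amounts paid are functions of $(n,h)$, so they can be included in the signal. After a suspension, a depositor's best course does not depend on what he sees.

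In the main model of \citet{ps2003}, and in \citet{ek2016}, depositors who wait do not contact the bank. The contract then depends only on the sequence of withdrawals. Our constructions still apply if depositors can contact the bank without cost. We read level $0$, with zero stake, as making no contact. The alarm mechanism needs to draw a live or dead status only when an alarm is raised. With a blind queue, rule (\ref{eq-payment}) uses only the order among those who make contact, and it pays all others their contractual amounts.

\appendix

\section{Proofs of the Main Results}

\subsection{Parameters}\label{app-parameters}

\paragraph{Alarm mechanism} Let $\pi_{\min}=\min_z\pi(z)$, and let $R_{\min}$ and $R_{\max}$ be the extreme returns. Set $\delta=c_{\min}/(2R_{\max})$. By strict incentive compatibility and continuity, we can choose $0<b\leq c_{\min}\min\{1/2,R_{\min}-1\}$ such that every nonurgent truthful information set $I$ of every depositor $i$ satisfies
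\begin{equation}\label{eq-b}
\Delta_b(I):=\sum_{n\in I}\ \sum_{z\text{ through }n}\pi(z)\left[u_i(c_i^*(z)-b,z)-u_i(x^*(n)+b,z)\right]>0.
\end{equation}
Let $J=[\delta,R_{\max}Y]$ and define
\[
D=\max_{i,z}\left[u_i(R_{\max}Y,z)-u_i(\delta,z)\right],\qquad g=\min_{i,z}\min_{c\in J}\left[u_i(c+b,z)-u_i(c,z)\right]>0.
\]
Choose first $\eta\in(0,1)$ and then $K$ such that
\begin{equation}\label{eq-etaK}
(1-\eta)\pi_{\min}\,g>\eta D\qquad\text{and}\qquad \pi_{\min}\,\eta^Tg>D/K.
\end{equation}

Call a strategy \emph{prudent} if it sends $W$ at every urgent visit while the bank is open and, after a suspension, collects at the urgent visit if there is one and at maturity otherwise. The \emph{prudent version} $\widehat\sigma_i$ of a strategy $\sigma_i$ imposes these choices and changes nothing else. Against any opponents, $\widehat\sigma_i$ gives at least as much consumption as $\sigma_i$ in every realization. A prudent strategy gives consumption of at least $\delta$, since $c_{\min}-b\geq\delta$. By Lemma \ref{lem-feasible}, that consumption lies in $J$.

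\paragraph{Staking mechanism} Since $v$ is concave and strictly increasing on $(0,\infty)$, its difference quotients on $J'=[c_{\min}/2,2c_{\max}]$ lie in some interval $[\lambda,\Lambda]$ with $0<\lambda\leq\Lambda<\infty$. Let $D'=v(c_{\max})-v(c_{\min})$, and choose $\varphi>0$, $\gamma$, and $K\geq1$ such that
\begin{equation}\label{eq-phi}
\begin{gathered}
3N\varphi\leq\min\{v(c_{\min})-v(c_{\min}/2),\ v(2c_{\max})-v(c_{\max})\},\\
\gamma=\varphi\lambda/\Lambda,\qquad K\geq 2ND'/\varphi.
\end{gathered}
\end{equation}

\subsection{Proof of Lemma \ref{lem-feasible}}

\emph{Proof.} In the alarm mechanism, each payment depends only on what the bank has observed. If the bank stays open, it pays no more than the contract does under the realized history. Suppose that an alarm fires at $(n,h)$ and that the path is $z$. Compare with the contract under the complete history $h\cup\{n\}$, measuring costs as on the left side of (\ref{eq-feasible}). The sender costs at most $R(z)x(n,h)$, because $x(n,h)+b\leq R_{\min}x(n,h)$. Each other remaining depositor $j$ costs at most $R(z)\delta\leq c_{\min}\leq y_j(z,h\cup\{n\})$. Nobody costs more than under the contract, which is feasible.

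In the staking mechanism, write the right side of (\ref{eq-payment}) as $v(c_i(a))-A_i+B_i$, where
\[
\begin{aligned}
A_i&=\varphi F_i+\varphi a_iS_i+\gamma(s_i\overline Z_i+s_i^2)+\chi\varphi s_{(2)}\one\{i=(3)\},\\
B_i&=\gamma s_iZ_i+\chi\gamma s_{(2)}(1-a_i)\one\{i=(1)\}.
\end{aligned}
\]
Both lie in $[0,3N\varphi]$. By (\ref{eq-phi}), the numbers $v(c_i(a))-A_i$ and $v(c_i(a))-A_i+B_i$ belong to $v(J')$. Hence $\widetilde c_i\in J'$ is well defined, and
\[
\widetilde c_i\leq c_i(a)-A_i/\Lambda+B_i/\lambda.
\]
Let $Q$ be the sum of $s_ia_j$ over pairs with $i$ ahead of $j$. Then $\sum_iB_i=\gamma(Q+\chi s_{(2)})$ and $\sum_iA_i\geq\varphi(Q+\chi s_{(2)})$. Since $\gamma/\lambda=\varphi/\Lambda$, we obtain $\sum_i\widetilde c_i\leq\sum_ic_i(a)$.

If $i$ sends $W$, then $a_i=1$ and $s_i=0$. Thus $B_i=0$ and $\widetilde c_i\leq c_i(a)$. Moreover, $c_i(a)$ and $A_i$ depend only on $\tau$ and on the order and messages up to his visit, so sequential service holds. Finally, the left side of (\ref{eq-feasible}) equals
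\[
(R-1)\sum_{i\text{ sends }W}\widetilde c_i+\sum_i\widetilde c_i\ \leq\ (R-1)\sum_{i:\,a_i=1}c_i(a)+\sum_ic_i(a)\ \leq\ RY,
\]
where the last inequality is feasibility of the contract. \qed

\subsection{Proof of Lemma \ref{lem-withdraw}}

\emph{Proof.} We show by induction on $r$ that, after $r$ rounds, the claim holds at each truthful information set containing a visit that is among the first $r$ on its path. For $r=0$ there is nothing to prove.

Let $n$ be the $r$th visit on its path, let $i$ be the visitor, and let $I$ contain $n$. Consider any profile that survives $r-1$ rounds. With positive probability, the path passes through $n$ and all earlier visits are dead. The bank is then open and, by the induction hypothesis, earlier withdrawals are truthful. So $i$ has not withdrawn and observes the signal sequence of $I$. Thus this sequence is reached with positive probability under every surviving profile.

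Suppose that $I$ is urgent and that $\sigma_i$ does not send $W$ there. On the event just described, $\sigma_i$ gives zero consumption and $\widehat\sigma_i$ gives $x^*(n)>0$. Elsewhere $\widehat\sigma_i$ does at least as well, and its expected utility is finite. Hence it strictly dominates $\sigma_i$.

Suppose that $I$ is nonurgent and that $\sigma_i$ sends $W$ there. Obtain $\sigma_i'$ from $\widehat\sigma_i$ by naming $K$ at the signal sequence of $I$, and $0$ at subsequent nonurgent visits while the bank is open. The two strategies produce the same play until this sequence is reached. Condition on any play that reaches it, at $(n',h)$ say. Strategy $\widehat\sigma_i$ gives $x(n',h)$. Under $\sigma_i'$, the alarm fires with probability $1-\eta$, independently of the rest of the path. In that case, $i$ consumes $x(n',h)$ if he later has an urgent visit, and $x(n',h)+b$ otherwise. By Assumption \ref{ass-patient}, the latter event has conditional probability at least $\pi_{\min}$. If the alarm does not fire, he loses at most $D$. His conditional gain is at least $(1-\eta)\pi_{\min}g-\eta D$, which is positive by (\ref{eq-etaK}). So $\sigma_i'$ strictly dominates $\sigma_i$. \qed

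\subsection{Proof of Lemma \ref{lem-ladder}}

\emph{Proof.} Let $\sigma_i$ be a surviving strategy that names $k$ at some truthful information set. Obtain $\sigma_i'$ from $\widehat\sigma_i$ by replacing $k$ with $k-1$ at all such sets. Fix a surviving profile $\sigma_{-i}$. It suffices to show that $\sigma_i'$ is strictly better than $\widehat\sigma_i$ against $\sigma_{-i}$.

By Lemma \ref{lem-withdraw}, withdrawals are truthful under either strategy as long as the bank is open. So $(\widehat\sigma_i,\sigma_{-i})$ assigns to each nonurgent visit a level, namely the one named there if the bank is still open. All these levels are at most $k$. Call a visit with level $k$ a \emph{$k$-visit}.

We first note that $\sigma_i'$ does at least as well as $\widehat\sigma_i$ in every realization with $\tau\neq k$. Levels $k$ and $k-1$ then fire in the same circumstances, so the two plays can differ for $i$ only in his fine. If they differ, he has named $k$ under $\widehat\sigma_i$ and is paid at maturity by an open bank. He is then fined under $\widehat\sigma_i$, so the difference favors $\sigma_i'$.

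Call a path \emph{contested} if it contains a $k$-visit by $i$ and a $k$-visit by another depositor that does not come after an urgent visit of $i$.

\emph{Case 1: some path is contested.} Let $n$ be the later of the two $k$-visits. Depositor $i$ has visited at or before $n$, and none of these visits was urgent. By Assumption \ref{ass-patient}, he is patient on some path $z$ through $n$. With probability at least $\pi_{\min}\eta^T$, the path is $z$ and all its visits are dead. On this event he is fined under $\widehat\sigma_i$. He is not fined under $\sigma_i'$, since another depositor names $k$ and his own levels are at most $k-1$. So he gains at least $g$ on this event. He can lose only when $\tau=k$, and then at most $D$. His expected gain is at least $\pi_{\min}\eta^Tg-D/K>0$.

\emph{Case 2: no path is contested.} Condition on $\tau=k$. On a path with no $k$-visit by $i$, the two plays coincide. Consider a path $z$ on which his $k$-visits are $n_1,\dots,n_m$, in this order, with $m\geq1$. No other depositor's alarm can fire before $i$'s urgent visit, or at all if $i$ is patient. Under $\sigma_i'$ his own alarms do not fire either, so he consumes at least $c_i^*(z)-b$.

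Under $\widehat\sigma_i$, the first live visit among $n_1,\dots,n_m$ is $n_\ell$ with probability $(1-\eta)\eta^{\ell-1}$. His alarm then fires there, and he consumes at most $x^*(n_\ell)+b$. If all $m$ visits are dead, he consumes $c_i^*(z)-b$ if he is patient and $c_i^*(z)$ otherwise, and $\sigma_i'$ gives at least as much.

The index $\ell$ of a $k$-visit depends only on its truthful information set $I$, because $I$ records $i$'s earlier signals and hence his earlier levels. Denote it by $\ell(I)$. Summing over paths, and recalling that he never loses when $\tau\neq k$, his expected gain is at least
\[
\frac{1-\eta}{K}\sum_{I:\ \sigma_i\text{ names }k\text{ at }I}\eta^{\ell(I)-1}\Delta_b(I).
\]
The sum has at least one term, and each term is positive by (\ref{eq-b}). \qed

\subsection{Proof of Theorem \ref{thm-strict}}

\emph{Proof.} Apply Lemma \ref{lem-withdraw}, and then Lemma \ref{lem-ladder} with $k=K,K-1,\dots,1$. After $T+K$ rounds, while the bank is open, every surviving strategy sends $W$ at urgent truthful information sets and $0$ at nonurgent ones. Under a surviving profile, no alarm is raised and the contract is delivered.

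The game restricted to prudent strategies is finite and has finite payoffs, so it has a mixed Nash equilibrium. No strategy is better than its prudent version, so this is an equilibrium of the whole game.

Finally, take any equilibrium. Its payoffs are finite, since each depositor could play prudently. Suppose that it almost surely uses strategies that survive $r$ rounds. If it used, with positive probability, a strategy deleted in round $r+1$, then replacing that strategy by the one that dominates it would be profitable. By induction, it almost surely uses strategies that survive all rounds. It therefore delivers the contract. \qed

\subsection{Proof of Lemma \ref{lem-stake}}

\emph{Proof.} An impatient depositor consumes at least $c_{\min}/2$ if he sends $W$ and nothing otherwise. This proves (i).

Because withdrawals are confidential and there are no announcements, a depositor's message does not affect the messages of others. Let $i$ be patient. By (\ref{eq-payment}), messages $W$ and $(K,0)$ give him the same utility in every realization. His stake enters his own utility only through $\gamma[s_i(Z_i-\overline Z_i)-s_i^2]$.

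By (i), the probability that $a_j=1$, given the path and the sunspots, is $\one\{j\text{ impatient}\}+k_j/K$. Let $\mathcal G_i$ denote $i$'s information, which consists of his type, $t_i$, and his sunspot. Since sunspots are independent of the path, whenever $i$ is patient we have
\[
e_i:=\E[Z_i-\overline Z_i\mid\mathcal G_i]=\frac1K\,\E\Big[\sum_{j\text{ watched by }i}k_j\ \Big|\ \mathcal G_i\Big]\geq0.
\]
The function $s\mapsto se_i-s^2$ has the unique maximizer $s_i^*=\min\{1,e_i/2\}$ on $[0,1]$. Depositor $i$ can keep his level and use the stake $s_i^*$, sending $(K,s_i^*)$ in place of $W$. This deviation is profitable unless $s_i=s_i^*$ almost surely when he is patient.

For a nonnegative random variable $X$, we have $\E[X\mid\mathcal G_i]>0$ almost surely on $\{X>0\}$. Thus $e_i>0$, and hence $s_i>0$, almost surely when $i$ is patient and watches some $j$ with $k_j\geq1$. This proves (ii). If all $k_j$ vanish almost surely, then $e_i=0$ and $s_i=0$. \qed

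\subsection{Proof of Theorem \ref{thm-exact}}

\emph{Proof.} Necessity is Proposition \ref{prop-necessary}(i). For sufficiency, fix a positive, incentive-compatible contract.

Suppose first that impatient depositors send $W$ and patient ones send $(0,0)$. This delivers the contract. A patient depositor who deviates to $(k,s)$ at information set $I$ changes his conditional expected utility by
\[
-\frac kK\,\frac{\Delta(I)}{\Pr(I)}-\gamma s^2\leq0.
\]
Message $W$ gives him the same utility as $(K,0)$, and an impatient depositor cannot gain. So this profile is an equilibrium.

Now take any equilibrium. Let $k$ be the largest value that some $k_i$ takes with positive probability, and suppose that $k\geq1$. Let $E_i=\{k_i=k\}$, and let $M$ be the event that at least two of the $E_i$ occur. Consider the unilateral deviation in which $i$ sends $(k-1,s_i)$ on $E_i$ and behaves as before otherwise. Let $G_i$ be its expected gain. We show that $\sum_iG_i>0$, which contradicts equilibrium.

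Write $d_i(a_{-i})=v(c_i(0,a_{-i}))-v(c_i(1,a_{-i}))$, so that $|d_i|\leq D'$. Let $F_i'$ be $i$'s fine indicator after the deviation. On $E_i$, the deviation changes $a_i$ from $1$ to $0$ if $\tau=k$ and leaves it unchanged otherwise. By (\ref{eq-payment}),
\begin{equation}\label{eq-gain}
\begin{aligned}
G_i={}&\E\left[\one_{E_i}\one\{\tau=k\}\,d_i(a_{-i})\right]+\varphi\,\E\left[\one_{E_i}(F_i-F_i')\right]\\
&+\frac1K\,\E\left[\one_{E_i}\left(\varphi S_i+\chi\gamma s_{(2)}\one\{i=(1)\}\right)\right].
\end{aligned}
\end{equation}
We bound the three terms in turn.

First, let $a_j^*=\one\{j\text{ impatient}\}$. On $E_i$ depositor $i$ is patient, and whether $E_i$ occurs depends only on his type, $t_i$, and his sunspot. Incentive compatibility therefore gives $\E[\one_{E_i}d_i(a_{-i}^*)]\geq0$. On $E_i\setminus M$, all other patient depositors have levels below $k$, so $a_{-i}=a_{-i}^*$ when $\tau=k$. Since $\tau$ is independent of the path and the sunspots, the first term of (\ref{eq-gain}) is at least $-2D'\Pr(M)/K$.

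Second, $F_i'\leq F_i$, because a lower level never creates a fine. On $M$, let $j$ and $i$ be two patient depositors with level $k$, with $j$ ahead of $i$. Then $j$ watches $i$, so by Lemma \ref{lem-stake} he almost surely does not send $W$. His message is thus an alarm of level $k$, and no alarm is higher. Hence $F_i=1$ and $F_i'=0$. The second terms sum to at least $\varphi\Pr(M)$.

Third, the last term of (\ref{eq-gain}) is nonnegative. We claim that it is positive for any $i$ with $\Pr(E_i)>0$. The event $E_i$ does not depend on the other depositors' types. By full support, there is positive probability that $E_i$ occurs and everyone is patient. If $\chi=0$, then $E_i$ does not depend on the order either, so we may also require that $i$ is not first. On this event, Lemma \ref{lem-stake} shows that $S_i>0$ almost surely if $i$ is not first. If $i$ is first, then $\chi=1$, depositor $(2)$ watches him, and $s_{(2)}>0$ almost surely. This proves the claim.

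Combining the three bounds with (\ref{eq-phi}),
\[
\sum_iG_i>\left(\varphi-\frac{2ND'}{K}\right)\Pr(M)\geq0.
\]
Hence all $k_i$ vanish almost surely. By Lemma \ref{lem-stake}, patient depositors send $(0,0)$ and impatient ones send $W$, so the equilibrium delivers the contract. \qed

\section{Other Proofs}

\subsection{Proof of Proposition \ref{prop-necessary}}

\emph{Proof.} Fix a nonurgent truthful information set $I$. It consists of the visits at which some depositor $i$ is patient and $t_i$ takes a given value $t$. For a strategy $\sigma_i$, let $\mu\sigma_i$ be the strategy in which the patient type with signal $t$ responds to every announcement as the impatient type with signal $t$ does under $\sigma_i$. It agrees with $\sigma_i$ otherwise. Let $P=\{\sigma_i:\mu\sigma_i=\sigma_i\}$, and note that $\mu\sigma_i\in P$ for all $\sigma_i$. Write $U_j$ for expected utility.

Suppose that a pure profile $\sigma$ delivers the contract. Depositor $i$'s type affects play only through his message. When he imitates, play is therefore the same as under $\sigma$ on the path where he is impatient and all else is unchanged. That path has positive probability. So he receives $x^*(n)>0$ at his visit and nothing at maturity. It follows that
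\begin{equation}\label{eq-mimic}
\sigma_i\notin P\qquad\text{and}\qquad G(\sigma):=U_i(\mu\sigma_i,\sigma_{-i})-U_i(\sigma)=-\Delta(I).
\end{equation}
An equilibrium that delivers the contract almost surely selects a pure profile that does. Since imitation is unprofitable, $\Delta(I)\geq0$. This proves (i).

For (ii), take a finite run-proof mechanism and suppose that $\Delta(I)=0$. All payoffs are finite. The equilibrium distributions over pure profiles are the probability vectors $p$ that satisfy
\[
\sum_{\sigma_{-j}}p(\sigma_j,\sigma_{-j})\left[U_j(\sigma_j',\sigma_{-j})-U_j(\sigma_j,\sigma_{-j})\right]\leq0\qquad\text{for all }j,\sigma_j,\sigma_j'.
\]
By (\ref{eq-mimic}), the function $\one\{\sigma_i\in P\}-G(\sigma)$ has mean zero under each of them. Linear programming duality gives multipliers $\alpha_j(\sigma_j,\sigma_j')\geq0$ such that, for every profile $\sigma$,
\begin{equation}\label{eq-dual}
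G(\sigma)+\sum_j\sum_{\sigma_j'}\alpha_j(\sigma_j,\sigma_j')\left[U_j(\sigma_j',\sigma_{-j})-U_j(\sigma)\right]\geq\one\{\sigma_i\in P\}.
\end{equation}
Absorb $G(\sigma)$ into the sum by adding $1$ to each $\alpha_i(\sigma_i,\mu\sigma_i)$. For each $j$, let $p_j$ be a stationary distribution of the continuous-time Markov chain on $j$'s strategies whose transition rates are the resulting $\alpha_j$. By stationarity, the left side of (\ref{eq-dual}) has mean zero under $\prod_jp_j$. Hence $p_i(P)=0$. However, the support of $p_i$ is closed under transitions with positive rate. Along with any $\sigma_i$, it thus contains $\mu\sigma_i\in P$, a contradiction. \qed

\subsection{Proof of Corollary \ref{cor-approx}}

\emph{Proof.} Let $C$ be the given contract. Let $C^0$ be autarky, which pays $Y/N$ at a withdrawal and $R(z)Y/N$ at maturity. It is feasible and positive. By Assumption \ref{ass-patient} and $R(z)>1$, its gains from waiting $\Delta^0(I)$ are all positive. For $\beta\in(0,1)$, the contract $C^\beta$ with payments $(1-\beta)C+\beta C^0$ is feasible and positive. As $\beta\to0$, its truthful expected utilities converge to those of $C$, and its gains $\Delta^\beta(I)$ converge to $\Delta(I)\in[0,\infty]$.

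Let the bank secretly choose $C^0$ with probability $q\in(0,1)$ and $C^\beta$ otherwise. This is a positive contract in an enlarged economy, whose root leads into two copies of the original tree. The copies have different labels but the same signals, returns, and utilities. The gain from waiting at $I$ is $q\Delta^0(I)+(1-q)\Delta^\beta(I)$. Choose first $q$ and then $\beta$ small enough that all these gains are positive and all truthful expected utilities are within $\varepsilon$ of those under $C$. Apply Theorem \ref{thm-strict} to the enlarged economy. Treating the choice of copy as part of the bank's lottery gives the required mechanism for the original economy. \qed

\subsection{Proof of Corollary \ref{cor-optimum}}

\emph{Proof.} By full support, each payment specified by a contract is consumed with positive probability under truthful behavior. Incentive compatibility requires finite utility, so each payment is positive. Theorem \ref{thm-exact} applies. \qed

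\subsection{Proof of Proposition \ref{prop-public}}

\emph{Proof.} Let $i$ be the depositor at $I$, and take an equilibrium that delivers the contract. Modify it by applying the map $\mu$ from the proof of Proposition \ref{prop-necessary} to $i$'s strategy, for every sunspot. The opponents' strategies are unchanged and, by (\ref{eq-mimic}), so is $i$'s payoff. He is therefore still playing a best reply.

Consider $j\neq i$ and three events: $i$ is not first; $i$ is first and withdraws; $i$ is first and does not withdraw. The event is determined before $j$ moves, and $j$ observes it. So his original strategy is optimal on each event separately. The modification leaves play on the first event unchanged and gives the third probability zero. Originally, the second event occurred exactly when $i$ was first and impatient. Now it occurs whenever $i$ is first, and he sends the impatient type's message. His type is independent of the order, the other types, the sunspots, and the lottery, and it does not enter $j$'s utility. Hence $j$ faces the same conditional decision problem on the second event as before.

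The modified profile is thus an equilibrium. In it, $i$ withdraws when he is patient and first, so it does not deliver the contract. \qed

\end{document}
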